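\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}
\usepackage[margin=1.1in]{geometry}

\title{Injective tests of arbitrary complexity in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Ga}{\mathbf{\Gamma}}
\newcommand{\La}{\mathbf{\Lambda}}
\newcommand{\Si}{\mathbf{\Sigma}}
\newcommand{\PI}{\mathbf{\Pi}}
\newcommand{\De}{\mathbf{\Delta}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\tu}{\mathbf{t}}
\newcommand{\pot}{\mathrm{pot}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\body}[1]{\lceil #1\rceil}
\newcommand{\head}[1]{\bigskip\noindent\underline{\bf #1}\nopagebreak\medskip}
\newenvironment{pf}[1][Proof]{\noindent{\bf #1.} }{\hfill$\square$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
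\newtheorem{lem}[thm]{Lemma}

\begin{document}

\maketitle

\noindent{\bf Abstract.} Lecomte characterized the sets potentially in a Wadge class of Borel sets by a continuous reduction of a test. We determine when the reduction can be made injective. For acyclic relations, this is possible exactly for the non self-dual Wadge classes. For arbitrary relations, it is possible exactly for the non self-dual classes which are trivial, or closed under unions with $F_\sigma$ sets and intersections with $G_\delta$ sets. We also settle the case of all the ambiguous classes. This answers a question of Lecomte and Zamora.

{\renewcommand{\thefootnote}{}
\footnotetext{{\it 2020 Mathematics Subject Classification.} Primary: 03E15, Secondary: 54H05}
\footnotetext{{\it Keywords and phrases.} acyclic, dichotomy, injective, oriented graph, potential complexity, Wadge class}}

\section{Introduction}

Our descriptive set theoretic notation follows [K]. We consider classes $\Ga$ of Borel subsets of zero-dimensional Polish spaces, closed under continuous pre-images. Such a class is a {\bf Wadge class} if it consists of the continuous pre-images of a single Borel subset of $\omega^\omega$. The dual class is denoted by $\check\Ga$, and $\Delta(\Ga):=\Ga\cap\check\Ga$. The class $\{\emptyset\}$ and its dual are called {\bf trivial}. The following notion comes from [Lo].

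\begin{defi} (Louveau) Let $X,Y$ be Polish spaces. A subset of $X\times Y$ is {\bf potentially in} $\Ga$, or $\pot(\Ga)$, if it belongs to $\Ga$ after the topologies of $X$ and $Y$ are replaced with suitable finer zero-dimensional Polish topologies.\end{defi}

By a {\bf tuple} we mean $\tu=(X,Y,A,B)$, where $X,Y$ are Polish and $A,B$ are disjoint analytic subsets of $X\times Y$. It is $\Ga${\bf -simple} if some $\pot(\Ga)$ set contains $A$ and is disjoint from $B$. We write $(X,Y,A,B)\leq(X',Y',A',B')$ if there are continuous maps $f:X\to X'$ and $g:Y\to Y'$ such that $f\times g$ sends $A$ into $A'$ and $B$ into $B'$. We write $\sqsubseteq$ if $f$ and $g$ can be taken injective. Simplicity passes downwards along $\leq$.

\begin{thm}\label{lecomte} (Lecomte, [L3]) Let $\Ga$ be a Wadge class or one of the classes $\De^0_\xi$. Then there is a $\leq$-least tuple among those which are not $\Ga$-simple.\end{thm}

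Debs showed that $\leq$ can be replaced with $\sqsubseteq$ for $\Si^0_\xi$ and $\PI^0_\xi$ when $\xi\geq3$, and [L3] extends this to the non self-dual Wadge classes of level at least three. For the Borel classes of rank one and two, cycles prevent it (see [L1], [L2], [L3]). Kechris, Solecki and Todor\v cevi\'c had obtained an injective $\mathbb{G}_0$-dichotomy for acyclic graphs in [K-S-T], and Lecomte and Zamora followed this lead. For a relation $R$, put $s(R):=R\cup R^{-1}$. An $s(R)$-cycle has at least three points, pairwise distinct, and $R$ is {\bf s-acyclic} if there is no such cycle.

\begin{defi} An {\bf injective test} for $\Ga$ and a family of pairs $(A,B)$ of disjoint analytic relations on Polish spaces $X$ is a tuple $\tu$ such that, for each pair in the family, exactly one of the following holds:\smallskip

(a) $(X,X,A,B)$ is $\Ga$-simple,\smallskip

(b) $\tu\sqsubseteq(X,X,A,B)$.\smallskip

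\noindent The pair $(A,B)$ is called s-acyclic if $A\cup B$ is.\end{defi}

\begin{thm}\label{LZ} (Lecomte-Zamora, [L-Z, Theorem 1.10]) The classes $D_\eta(\Si^0_1)$ for $1\leq\eta<\omega_1$, the classes $D_n(\Si^0_2)$ for $1\leq n<\omega$, their duals, and $\De^0_2$ have an injective test for the s-acyclic pairs.\end{thm}

They also found finite bases for the classes $\Delta\big(D_\eta(\Si^0_1)\big)$, and asked what happens for $D_\eta(\Si^0_2)$ and its dual when $\eta$ is infinite, and for $\Delta\big(D_\eta(\Si^0_2)\big)$ when $\eta\geq2$. The sequel [L4] deals with another problem, reduction on the whole product. Here we treat all the Wadge classes and all their ambiguous classes.

\begin{defi} (a) A class is {\bf admissible} if it is $\Ga$ or $\Delta(\Ga)$ for a non-trivial Wadge class $\Ga$.\smallskip

(b) A class is {\bf stable} if it is closed under unions with $\Si^0_2$ sets and intersections with $\PI^0_2$ sets.\smallskip

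(c) A relation $R$ on a Polish space $X$ is {\bf weakly acyclic} if there is a Borel map $\kappa:X^2\to\omega$ such that $\kappa(x,y)\neq\kappa(x,z)$ whenever $y,z$ are the two neighbors of $x$ on an $s(R)$-cycle.\end{defi}

The trivial classes have a test on a one-point space, so we leave them out. The closure properties in (b) appear in the work of Steel and van Engelen on homogeneous spaces (see [C-M-M1]). Condition (c) is a variant of the almost acyclicity of [K-S-T] and the quasi-acyclicity of [L-Z]. It holds if $R$ is s-acyclic. It also holds if $R$ is analytic with countable horizontal and vertical sections, by reflection and the Lusin-Novikov theorem.

\medskip\noindent$\bullet$ Our main result extends both Theorem \ref{LZ} and the results of Debs and Lecomte.

\begin{thm}\label{main} Let $\Ga$ be an admissible class which is not a self-dual Wadge class. Then there are disjoint Borel relations $\bS_0,\bS_1$ on $2^\omega$ with the following property. Let $A,B$ be disjoint analytic relations on a Polish space $X$, and assume that $A\cup B$ is weakly acyclic or that $\Ga$ is stable. Then exactly one of the following holds:\smallskip

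(a) $A$ is separable from $B$ by a $\pot(\Ga)$ set,\smallskip

(b) $(2^\omega,2^\omega,\bS_0,\bS_1)\sqsubseteq(X,X,A,B)$.\smallskip

\noindent In (b), the two injections can be chosen either equal or with disjoint ranges.\end{thm}

\noindent$\bullet$ Neither of the conditions on $\Ga$ can be weakened, whatever test is used.

\begin{thm}\label{class} Let $\Ga$ be an admissible class.\smallskip

(1) $\Ga$ has an injective test for the s-acyclic pairs if and only if it is not a self-dual Wadge class.\smallskip

(2) $\Ga$ has an injective test for all pairs if and only if it is stable and not a self-dual Wadge class.\end{thm}

In particular the question of [L-Z] has a positive answer, and the infinite differences need no acyclicity.

\begin{cor}\label{question} Let $1\leq\eta<\omega_1$. Each of $D_\eta(\Si^0_2)$, $\check D_\eta(\Si^0_2)$ and $\Delta\big(D_\eta(\Si^0_2)\big)$ has an injective test for the s-acyclic pairs. It has one for all pairs exactly when $\eta$ is infinite.\end{cor}

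\noindent$\bullet$ For the remaining classes there is a finite basis, as in [L-Z, Theorem 1.11] for $\Delta\big(D_\eta(\Si^0_1)\big)$.

\begin{thm}\label{selfdual} Let $\Ga$ be a self-dual Wadge class. Then there are three tuples such that, for any disjoint analytic relations $A,B$ on a Polish space $X$ whose union is contained in a potentially closed weakly acyclic relation, exactly one of the following holds:\smallskip

(a) $A$ is separable from $B$ by a $\pot(\Ga)$ set,\smallskip

(b) one of the three tuples is $\sqsubseteq(X,X,A,B)$.\end{thm}

\noindent$\bullet$ Theorem \ref{lecomte} does not cover classes like $\Delta\big(D_2(\Si^0_2)\big)$, so we first have to prove the following.

\begin{thm}\label{noninj} For every admissible class $\Ga$, there is a $\leq$-least tuple among those which are not $\Ga$-simple.\end{thm}

The method is to describe $\Ga$ by a coloring of the nodes and branches of a tree, in which a node and its children have different colors (Section 3). The associated test is acyclic, and in it a new edge never has the color of the edge it splits from. This is what allows us to pass from a continuous reduction to an injective one. The two deep results that we use are the description of the Wadge classes in [Lo-SR] and the non self-dual case of Theorem \ref{lecomte}. They are stated as Theorems \ref{LSR} and \ref{L}.

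\section{Generalities}

Below, $Z$ always denotes a zero-dimensional Polish space, $\one_Q$ is the characteristic function of $Q$, and colors are added modulo $2$.

\head{Patterns}

Let $W$ be a nonempty tree on a countable set, and $\hat W:=W\cup\body W$ be the set of its nodes and infinite branches. A {\bf child} of a node is an immediate successor of it. A {\bf run} in $W$ on a topological space is a map $h$ into $\hat W$ such that $\{z\mid w\subseteq h(z)\}$ is open for each $w\in W$. The set where $h$ is infinite is $G_\delta$, and $h$ is continuous on it.

A run $h$ on $Z$ is the pointwise union of locally constant maps $h^n:Z\to W$, where $h^0=\emptyset$ and $h^{n+1}(z)$ is $h^n(z)$ or one of its children. Indeed, fix finer and finer clopen partitions of $Z$ with mesh tending to $0$, and pass to a child $w$ as soon as $w\subseteq h$ holds on the whole current piece.

Let $W\otimes W'$ be the tree of all interleavings of a node of $W$ and a node of $W'$, the two alphabets being made disjoint. It comes with projections $\pi_0$ to $\hat W$ and $\pi_1$ to $\hat W'$. The projections of a run are runs. Conversely, by alternating the steps of their approximations, any two runs in $W$ and $W'$ on $Z$ are the projections of one run in $W\otimes W'$.

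\begin{defi} A {\bf pattern} is a pair $P=(W,c)$, where $c$ is a partial map from $\hat W$ to $2$ such that $c^{-1}(\varepsilon)\cap\body W$ is Borel for each $\varepsilon\in2$. It is {\bf total} if $\dom(c)=\hat W$. It is {\bf alternating} if $W\subseteq\dom(c)$ and $c(w)=c(\emptyset)+|w|$ for each $w\in W$. A set $Q\subseteq Z$ is in $\Ga_P$ if $\one_Q=c\circ h$ for some run $h$ on $Z$ with values in $\dom(c)$.\end{defi}

Total patterns are essentially the conciliatory sets of Duparc [D], see also [Ki-M]. The class $\Ga_P$ is closed under continuous pre-images and under patching along clopen partitions. Exchanging the colors gives the dual class. There is $\xi<\omega_1$ such that $(c\circ h)^{-1}(\varepsilon)$ is $\De^0_\xi$ for all runs $h$ and all $\varepsilon\in2$.

\begin{lem}\label{slow} Let $P$ be alternating, $h:Z\to\body W\cap\dom(c)$ be continuous, and $F_0,F_1$ be disjoint $\Si^0_2$ subsets of $Z$. Then the function equal to $\varepsilon$ on $F_\varepsilon$ and to $c\circ h$ elsewhere defines a set in $\Ga_P$.\end{lem}

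\begin{pf} Write $F_0\cup F_1=\bigcup_nC_n$, where $C_n\subseteq F_{c(\emptyset)+n}$ is closed. Put $h'(z):=h(z)|n$ if $n$ is least with $z\in C_n$, and $h'(z):=h(z)$ if there is no such $n$. As $\{z\mid |h'(z)|>n\}$ is open for each $n$, $h'$ is a run, and $c\circ h'$ is the required function.\end{pf}

\head{Fixed points}

\begin{defi} A {\bf model} of $W$ is a Polish space $M$ with a run $\ell:M\to\hat W$ such that the sets $M_w:=\ell^{-1}(\{w\})$, for $w\in W$, satisfy $M_\emptyset\neq\emptyset$ and $M_w\subseteq\overline{M_{w'}}$ whenever $w'$ is a child of $w$. It is {\bf planar} if $M$ is a closed subset of $2^\omega\times2^\omega$ and $M_w\cap G^2$ is dense in $M_w$, for each $w$ and each comeager $G\subseteq2^\omega$.\end{defi}

The next lemma is a form of the recursion theorem.

\begin{lem}\label{fix} Let $(M,\ell)$ be a model of $W$, and $H\subseteq Z\times M$ be a $G_\delta$ set such that $H_z\cap M_w$ is dense in $M_w$ for all $z\in Z$ and $w\in W$. For each run $h:H\to\hat W$, there is a continuous $\varphi:Z\to M$ such that $(z,\varphi(z))\in H$ and $\ell(\varphi(z))=h(z,\varphi(z))$ for each $z$.\end{lem}

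\begin{pf} Write $H=\bigcap_nO_n$ with $O_n$ open. Choose open sets $V_w\subseteq Z\times M$ whose trace on $H$ is the set where $w\subseteq h$, with $V_\emptyset=Z\times M$. We build finer and finer clopen partitions of $Z$. Each piece $C$ gets a node $w$ and an open set $U\subseteq M$ such that
$$U\cap M_w\neq\emptyset,\qquad w\subseteq\ell\mbox{ on }U,\qquad C\times U\subseteq V_w.$$
We start with $(Z,\emptyset,M)$. Consider $(C,w,U)$ at stage $n$. Let $w^*$ be a child of $w$ with $C\times U\subseteq V_{w^*}$ if there is one, and $w^*:=w$ otherwise. Then $U$ meets $M_{w^*}$. For $z\in C$, pick $m\in U\cap M_{w^*}\cap H_z$. Pick neighborhoods $C_z\subseteq C$ of $z$ and $U_z$ of $m$, open and of diameter at most $2^{-n}$ for fixed complete metrics, such that $\overline{U_z}\subseteq U$, $w^*\subseteq\ell$ on $U_z$ and $C_z\times U_z\subseteq O_n$. Refine the cover $(C_z)$ to a clopen partition of $C$. Each new piece gets $w^*$ and the corresponding $U_z$.

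The sets $U$ attached to the pieces containing $z$ shrink to a point $\varphi(z)$. The map $\varphi$ is continuous and $(z,\varphi(z))\in H$. Both $\ell(\varphi(z))$ and $h(z,\varphi(z))$ extend the union $w$ of the attached nodes, so we are done if $w$ is infinite. If $w$ is finite, then $\varphi(z)\in\overline{M_w}$, which forces $\ell(\varphi(z))=w$. And $(z,\varphi(z))$ is in no $V_{w'}$ with $w'$ a child of $w$, since otherwise the construction would have left $w$.\end{pf}

\begin{lem}\label{nonsep} Let $P=(W,c)$ be a pattern, $(M,\ell)$ be a planar model of $W$, and $G\subseteq2^\omega$ be comeager. Then $(c\circ\ell)^{-1}(0)\cap G^2$ is not separable from $(c\circ\ell)^{-1}(1)\cap G^2$ by a $\pot(\Ga_P)$ set.\end{lem}

\begin{pf} Suppose that $Q$ is such a set. Shrinking $G$, we may assume that it is a dense $G_\delta$ set on which the two finer topologies agree with the usual one. So $\one_Q=c\circ h$ on $H:=M\cap G^2$, for some run $h$. Lemma \ref{fix}, with $Z$ a singleton, gives $e\in H$ with $\ell(e)=h(e)$. Then $c(\ell(e))=\one_Q(e)$, whereas separation requires $c(\ell(e))=1-\one_Q(e)$.\end{pf}

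\head{Examples}

Let $W\neq\{\emptyset\}$. We define a tree $T=T^W$ on $2\times2$, with levels $T_n\subseteq2^n\times2^n$, and a labeling $\lambda:T\to W$. The construction is in the style of $\mathbb{G}_0$ and of the trees $\mathcal{T}^\eta$ in [L-Z]. The only element of $T_0$ has label $\emptyset$. Given $T_n$, we choose $e_n=(s_n,t_n)\in T_n$ and a child $w_n$ of $\lambda(e_n)$, and put
$$T_{n+1}:=\{(s\varepsilon,t\varepsilon)\mid(s,t)\in T_n,\ \varepsilon\in2\}\cup\{(s_n0,t_n1)\},$$
with $\lambda(s\varepsilon,t\varepsilon):=\lambda(s,t)$ and $\lambda(s_n0,t_n1):=w_n$. By bookkeeping, we make the choices so that
\begin{quote}$(*)$ for each $(s,t)\in T$ and each child $w$ of $\lambda(s,t)$, there are $n\in\omega$ and $v\in2^{<\omega}$ with $e_n=(sv,tv)$ and $w_n=w$.\end{quote}
We view $T_n$ as the set of edges of a bipartite graph on $V_n:=2^n\oplus2^n$. This graph is connected and acyclic, because $T_{n+1}$ consists of two copies of $T_n$ joined by one edge. So the bipartite graph $\body T$ is acyclic too.

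For $e\in\body T$, put $\ell(e):=\bigcup_n\lambda(e|n)$. Then $\body T_w$ is the union of the sets $\{(s\gamma,t\gamma)\mid\gamma\in2^\omega\}$ with $\lambda(s,t)=w$, and $\body T_\emptyset$ is the diagonal. By $(*)$, $\body T$ is a planar model of $W$, and so is $\body T\cap N_s^2$ for each basic clopen set $N_s$. For a pattern $P=(W,c)$, we put
$$\bS^P_\varepsilon:=\{e\in\body T\mid c(\ell(e))=\varepsilon\},\qquad\bT_P:=(2^\omega,2^\omega,\bS^P_0,\bS^P_1).$$
By Lemma \ref{nonsep}, {\it $\bT_P$ is not $\Ga_P$-simple}.

\begin{lem}\label{total} If $P$ is total, then $\Ga_P$ is a non self-dual Wadge class.\end{lem}

\begin{pf} This is clear if $W=\{\emptyset\}$. Otherwise $\bS^P_1\in\Ga_P(\body T)$. By Lemma \ref{fix}, each run on $Z$ has the form $\ell\circ\varphi$ with $\varphi:Z\to\body T$ continuous, so $\bS^P_1$ is complete for $\Ga_P$. If $\Ga_P$ were self-dual, then the pre-image of $\bS^P_0$ by a retraction of $2^\omega\times2^\omega$ onto $\body T$ would show that $\bT_P$ is $\Ga_P$-simple.\end{pf}

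\noindent{\bf Notation.} For a tuple $\tu=(X,Y,A,B)$, let $\tu^\oplus$ be the tuple obtained by viewing $A,B$ as relations on $X\oplus Y$. Then $\tu\sqsubseteq\tu^\oplus$, and these two tuples are simple for the same admissible classes. If $c$ is defined on the nonempty nodes, then $\bS^P_0\cup\bS^P_1$ is dense in $\body T$. As $\body T$ contains the diagonal, $\bT_P\sqsubseteq\tu^\oplus$ then implies $\bT_P\sqsubseteq\tu$. In this way our results also apply to rectangular products.

\head{Configurations}

Let $T=T^W$ and $T'=T^{W'}$; we put primes on the objects attached to $T'$. An $n${\bf -configuration} is a map $p$ from $V_n$ into some $2^m$ such that $p(d):=(p(s),p(t))$ is in $T'$ for each edge $d=(s,t)$ of $T_n$. The {\bf label} of $d$ in $p$ is $\lambda'(p(d))$. We use three operations.

\smallskip
- {\bf Padding} appends the same word to all the values of $p$. It changes no label. By $(*)$, given an edge $d$ and a child $w$ of its label, we can pad so that $p(d)=e'_k$ and $w'_k=w$ for some $k$. We then say that $p$ is {\bf ready} for $(d,w)$.

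\smallskip
- {\bf Moving} $d$ to $w$. Make $p$ ready for $(d,w)$. Removing $d$ cuts $T_n$ into two components. Append $0$ to the values on the component of the left end of $d$, and $1$ to the other values. The label of $d$ becomes $w$, and no other label changes.

\smallskip
- {\bf Pulling back} gives the $(n+1)$-configuration $a\varepsilon\mapsto p(a)$.

\smallskip
\noindent Suppose that $p_n$ is an $n$-configuration and $p_n(a)\subsetneq p_{n+1}(a\varepsilon)$, for all $n,a,\varepsilon$. Then the left and right parts of the $p_n$'s converge to continuous maps $u,v:2^\omega\to2^\omega$. Moreover $u\times v$ sends $\body T$ into $\body{T'}$, and $\ell'((u\times v)(e))=\bigcup_n\lambda'(p_n(e|n))$.

\section{Patterns for the admissible classes}

\noindent{\bf Notation.} The class $S_\xi(\La,\Ga)$ consists of the sets
$$\bigcup_q(A_q\cap C_q)\cup\Big(B\setminus\bigcup_qC_q\Big),$$
where $A_q\in\La$, $B\in\Ga$, and $(C_q)_{q\in\omega}$ is a sequence of pairwise disjoint $\Si^0_\xi$ sets.

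\begin{thm}\label{LSR} (Louveau-Saint Raymond, [Lo-SR]) The non self-dual Wadge classes are exactly the classes having a description built by the following rules, which also assign a level to each description.\smallskip

(a) $\{\emptyset\}$ is described, with level $\omega_1$.\smallskip

(b) The dual of a described class is described, with the same level.\smallskip

(c) If $1\leq\xi<\omega_1$ and the classes $\Ga_p$, $p\in\omega$, are described with levels at least $\xi$, then the class $S_\xi(\bigcup_{p\geq1}\Ga_p,\Ga_0)$ is described, with level $\xi$.\end{thm}

This is stated for $\omega^\omega$ in [Lo-SR], and it passes to each nonempty $Z$ since $Z$ is a retract of $\omega^\omega$. An induction on descriptions, using the generalized reduction property of $\Si^0_\xi$, shows that if $\Ga$ is described and $D\subseteq Z$ is $G_\delta$, then each set in $\Ga(D)$ is the trace of a set in $\Ga(Z)$.

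Let $\Phi_0\Ga$ and $\Phi_1\Ga$ be the classes of sets $A\setminus F$ and $A\cup F$ respectively, where $A\in\Ga$ and $F\in\Si^0_2$. The indices of $\Phi$ are read modulo $2$. Let $\DD^0_0:=\{\emptyset\}$, $\DD^1_0$ be its dual, and $\DD^i_n:=\Phi_{i+n}\cdots\Phi_{i+1}\DD^i_0$. Thus $\DD^0_n=D_n(\Si^0_2)$ and $\DD^1_n$ is its dual. We have $\Phi_{i+n}\DD^i_n=\DD^i_n$ and $\DD^0_n\cup\DD^1_n\subseteq\DD^i_{n+1}$. Finally, put $\Ga^*:=S_2(\DD^0_0\cup\DD^1_0,\Ga)$. Its elements come from sets in $\Ga$ by prescribing the values $0$ and $1$ on two disjoint $\Si^0_2$ sets.

\begin{lem}\label{level2} A class $\Ga$ with a description of level at least two is stable or is some $\DD^i_n$. If it is not trivial, then it has the form $\La^*$ for a non self-dual Wadge class $\La$.\end{lem}

\begin{pf} For any class $\Ga'$,
\begin{equation}\label{e1}S_2(\DD^i_m,\Ga')=\Phi_{i+m}\cdots\Phi_{i+1}\Phi_i\Ga'.\end{equation}
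Indeed, on both sides one starts with a set in $\Ga'$ and successively prescribes the values $i,\dots,i+m$ on $\Si^0_2$ sets $F_0,\dots,F_m$. These may be taken decreasing, by replacing $F_k$ with $\bigcup_{j\geq k}F_j$. If $\Phi_i\Ga'=\Ga'$, then (\ref{e1}) gives the same result for $\DD^{1-i}_m$ and for $\DD^i_{m+1}$. As $\DD^0_m\cup\DD^1_m$ lies between these classes,
\begin{equation}\label{e2}S_2(\DD^0_m\cup\DD^1_m,\Ga')=\Phi_{i+m+1}\cdots\Phi_{i+1}\Ga'.\end{equation}
In particular $\DD^i_{n+1}=(\DD^i_n)^*$. A stable class satisfies $\Ga=\Ga^*$. So the second assertion follows from the first, which we prove by induction on the description. Rules (a) and (b) are clear.

If the level is at least three, then $\Ga$ contains $(A\cap H)\cup(A'\setminus H)$ whenever $A,A'\in\Ga$ and $H\in\De^0_3$. This is again an induction: in rule (c), use the sets $C_q\cap H$ and $C'_q\setminus H$, and patch $B$ with $B'$. So $\Ga$ is trivial or stable.

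It remains to consider $\Ga=S_2(\La,\Ga_0)$, where $\La=\bigcup_{p\geq1}\Ga_p$ and the assertion holds for all the $\Ga_p$'s. Suppose first that $\La$ is stable. Let $A\in\Ga$ be given by $(A_q),(C_q),B$, and let $F\in\Si^0_2$. Reduce $F,C_0,C_1,\dots$ to disjoint $\Si^0_2$ sets $F',C'_0,C'_1,\dots$ with the same union. Then $A\cup F$ contains $F'$, agrees with $A_q\cup F\in\La$ on $C'_q$, and agrees with $B$ elsewhere. So $A\cup F\in\Ga$, and likewise $A\setminus F\in\Ga$.

Suppose now that $\La$ is not stable. A nonempty stable class contains every $\DD^i_n$, so no $\Ga_p$ with $p\geq1$ is stable, and $\La$ is $\DD^i_m$ or $\DD^0_m\cup\DD^1_m$ for some $i,m$. The class $\Ga_0$ is fixed by $\Phi_0$ or by $\Phi_1$. By (\ref{e1}) and (\ref{e2}), $\Ga$ comes from $\Ga_0$ by finitely many applications of $\Phi_0$ and $\Phi_1$. So it is stable or some $\DD^j_n$.\end{pf}

\head{The main result}

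\begin{thm}\label{alt} (a) Each non self-dual Wadge class is $\Ga_P$ for a total alternating pattern $P$.\smallskip

(b) Each admissible class which is not a self-dual Wadge class is $\Ga_P$ for an alternating pattern $P=(W,c)$ with $W\neq\{\emptyset\}$.\end{thm}

\begin{pf} (a) We argue by induction on the description. For $\{\emptyset\}$ take $W=\{\emptyset\}$, and for a dual exchange the colors.

\medskip\noindent$\bullet$ If the level is at least two and $\Ga$ is not trivial, write $\Ga=\La^*$ by Lemma \ref{level2}. Let $\mathbf{A}\subseteq\omega^\omega$ be $\La$-complete. Take $W:=\omega^{<\omega}$, color the nodes by the parity of their length, and color the branches by $\one_{\mathbf{A}}$. Lemma \ref{slow} gives $\La^*\subseteq\Ga_P$. Conversely, let $h$ be a run on $Z$. The sets where $h$ is finite of even, respectively odd, length are disjoint $\Si^0_2$ sets. On the complement of their union, $h^{-1}(\mathbf{A})$ is the trace of a set in $\La(Z)$. So $\Ga_P\subseteq\La^*$.

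\medskip\noindent$\bullet$ Let $\Ga=S_1(\bigcup_{p\geq1}\Ga_p,\Ga_0)$, and let $P_p=(W_p,c_p)$ be a total alternating pattern for $\Ga_p$. At each node $w$ of $W_0$ and for each $p\geq1$, we graft a copy of $P_p$, using new letters. If $c_p(\emptyset)=c_0(w)$, the root of the copy is identified with $w$. Otherwise it is a new child of $w$. The resulting pattern $P=(W,c)$ is total and alternating.

Let $h$ be a run in $W$, and $h_0$ be its longest initial segment in $\hat W_0$, which is a run. For each minimal node $w'$ of $W\setminus W_0$, the set where $w'\subseteq h$ is open, and $c\circ h$ agrees on it with the characteristic function of a set in some $\Ga_p$ with $p\geq1$. These open sets are disjoint, and $c\circ h=c_0\circ h_0$ outside them. So $\Ga_P\subseteq\Ga$.

Conversely, let $A\in\Ga$ be given by $(A_q),(C_q),B$. Splitting the $C_q$'s, we may assume that they are clopen. Let $h_0$ be a run in $W_0$ defining $B$, with approximations $h^n_0$, and $k_q$ be a run in some $W_{p(q)}$ defining $A_q$. For $z\in C_q$, let $h(z)$ be the point $k_q(z)$ of the copy of $P_{p(q)}$ grafted at $h^q_0(z)$. For the other points put $h(z):=h_0(z)$. Such a point has a neighborhood which misses $C_0,\dots,C_n$ and on which $h^n_0$ is constant, and $h^n_0\subseteq h$ there. So $h$ is a run, and $\one_A=c\circ h$.

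\medskip\noindent(b) Let $\Ga$ be a non-trivial non self-dual Wadge class such that $\Delta(\Ga)$ is not a Wadge class. Let $P=(W,c)$ be given by (a). Let $P_n$ be the patterns lying above the children of the root. Their classes $\Ga_n\subseteq\Ga$ are non self-dual Wadge classes, by Lemma \ref{total}.

Suppose that all the $\Ga_n$'s differ from $\Ga$. By Wadge's lemma, $\Ga_n\cup\check\Ga_n\subseteq\Delta(\Ga)$. If $Q\in\Delta(\Ga)$, then two runs defining $Q$ and $\neg Q$ are never both empty at the same point. So $Q$ is in some $\Ga_n$ or $\check\Ga_n$ on each piece of a clopen partition. The sum of complete sets for these classes is then complete for $\Delta(\Ga)$, contrary to our assumption.

So some $\Ga_n$ is $\Ga$. Exchanging the colors in $P_n$ gives a total alternating pattern $P'=(W',c')$ for $\check\Ga$ with $c'(\emptyset)=c(\emptyset)$. Consider the tree of pairs $(w,w')\in W\times W'$ with $|w|=|w'|$. Give a node or branch $(z,z')$ the color $c(z)$ if $c(z)=c'(z')$, and no color otherwise. This pattern is alternating, and its class is contained in $\Ga\cap\check\Ga$. Conversely, if $\one_Q=c\circ h=c'\circ h'$, cut $h(z)$ and $h'(z)$ to the shorter of their two lengths. This gives a run in the tree of pairs which defines $Q$.\end{pf}

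\noindent{\bf Notation.} Let $\Ga$ be a self-dual Wadge class. A self-dual Borel set splits, along a clopen partition, into non self-dual pieces (see [C-M-M2, Section 5]). So there are non self-dual Wadge classes $\Ga_n$ such that $\Ga$ consists of the sets which are in some $\Ga_n$ on each piece of some clopen partition. Put a total alternating pattern for $\Ga_n$ above the $n$th child of a new root, and leave this root without a color. We call the result $P$ a {\bf standard pattern} for $\Ga$. Clearly $\Ga_P=\Ga$.

Giving the color $\varepsilon$ to the root produces a total pattern $P^\varepsilon$, whose class is $\Ga^\varepsilon:=S_1(\Ga,\DD^\varepsilon_0)$. By Lemma \ref{total}, $\Ga^0$ and $\Ga^1$ are non self-dual Wadge classes. They contain $\Ga$ and are dual to each other. Note that $\bT_P$ is both $\Ga^0$-simple and $\Ga^1$-simple.

\section{Continuous reductions}

The next statement is Theorem 1.10 of [L3] in dimension two, for non self-dual classes (Theorem 1.8.(1) in the arXiv version). The hypothesis on the tree is put in the present form in [L-Z, Lemma 5.3].

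\begin{thm}\label{L} (Lecomte) Let $T$ be a tree on $2\times2$ whose levels are acyclic bipartite graphs, and $\Ga$ be a non self-dual Wadge class. Let $S\in\check\Ga(\body T)$ be such that $\tu_0:=(2^\omega,2^\omega,S,\body T\setminus S)$ is not $\Ga$-simple. Then $\tu_0\leq\tu$ for each tuple $\tu$ which is not $\Ga$-simple.\end{thm}

We extend this to partial patterns by coding them into total ones. Two lemmas are needed. The first is a routine uniform version of the Baire property.

\begin{lem}\label{BP} Let $X$ be Polish, and $\tau$ be a finer Polish topology on $X\times2^\omega$. Then there are a finer zero-dimensional Polish topology $\sigma$ on $X$ and a $G_\delta$ subset $G$ of $(X,\sigma)\times2^\omega$, with dense vertical sections, such that the inclusion map from $G$ into $(X\times2^\omega,\tau)$ is continuous.\end{lem}

\begin{pf} Call a set special if it has the form $\bigcup_sX_s\times N_s$ with each $X_s$ Borel, and large if moreover its vertical sections are dense. If $O$ is special, then so is $O':=\bigcup_s\{x\mid O_x\cap N_s=\emptyset\}\times N_s$, which is disjoint from $O$, and $O\cup O'$ is large. Hence the sets which agree with a special set on a countable intersection of large sets form a $\sigma$-algebra, which contains the Borel sets. Apply this to a countable basis of $\tau$. Let $G$ be the intersection of the large sets involved, and let $\sigma$ make all the $X_s$'s involved clopen.\end{pf}

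\begin{lem}\label{hom} Let $T=T^W$, $T'=T^{W'}$, and $h$ be a run in $W'$ on $\body T\times\body{T'}$. Then there are continuous $u,v:2^\omega\to2^\omega$ such that, for each $e\in\body T$, the point $e':=(u\times v)(e)$ is in $\body{T'}$ and $\ell'(e')=h(e,e')$.\end{lem}

\begin{pf} We build configurations $p_n$ such that, for each $d\in T_n$, $h$ extends the label of $d$ at all the points $(e,e')$ with $d\subseteq e$ and $p_n(d)\subseteq e'$. Start with the empty words. To get $p_{n+1}$, pull $p_n$ back, pad by one digit, and treat the edges $d$ of $T_{n+1}$ in turn. If $h$ extends some child $w$ of the current label of $d$ on the whole current neighborhood, move $d$ to $w$.

In the limit, $\ell'(e')\subseteq h(e,e')$. If the inclusion were strict, then $\ell'(e')$ would be finite and $h$ would extend one of its children near $(e,e')$. The edge $e|n$ would then have been moved beyond $\ell'(e')$ for large $n$.\end{pf}

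\head{The main result}

\begin{thm}\label{cont} Let $P=(W,c)$ be a pattern with $W\neq\{\emptyset\}$, and $\tu=(X,Y,A_0,A_1)$ be a tuple. Then exactly one of the following holds:\smallskip

(a) $\tu$ is $\Ga_P$-simple,\smallskip

(b) $\bT_P\leq\tu$.\end{thm}

\begin{pf} We know that (a) and (b) are incompatible. If $P$ is total, apply Lemma \ref{total} and Theorem \ref{L}. In general, fix $\xi\geq1$ such that $(c\circ h)^{-1}(\varepsilon)\in\De^0_\xi$ for all $h$ and $\varepsilon$. Theorem \ref{alt} gives total patterns $(U,a)$ for $\Si^0_\xi$ and $(U',b)$ for $\Si^0_{\xi+1}$. We define a total pattern $P'=(W\otimes U',c')$ by
$$c'(z):=\begin{cases}c(\pi_0z)+b(\pi_1z)&\mbox{if }\pi_0z\in\dom(c),\\0&\mbox{otherwise.}\end{cases}$$
Let $M:=\body{T^{U\otimes U'}}$, with its run $\ell_M$. For $m\in M$, put $\bar a(m):=a(\pi_0\ell_M(m))$ and $\bar b(m):=b(\pi_1\ell_M(m))$. Let $X':=X\times2^\omega$ and $Y':=Y\times2^\omega$, and identify $X'\times Y'$ with $(X\times Y)\times(2^\omega\times2^\omega)$. For $i\in2$, put
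$$A'_i:=\big\{(r,m)\in(X\times Y)\times M\mid\big(\bar a(m)=1\wedge i=0\big)\vee\big(\bar a(m)=0\wedge r\in A_{i+\bar b(m)}\big)\big\}.$$
These are disjoint analytic sets. We apply the total case to $P'$ and $\tu':=(X',Y',A'_0,A'_1)$.

\medskip\noindent{\bf Case 1.} $\tu'$ is $\Ga_{P'}$-simple.

\medskip
There is a run $h$, for finer topologies on $X'$ and $Y'$, such that $c'\circ h=1+i$ on $A'_i$. Lemma \ref{BP} gives finer topologies on $X,Y$ and $G_\delta$ sets $G_X\subseteq X'$, $G_Y\subseteq Y'$. We use these topologies on $X$ and $Y$. Then $h$ is a run on
$$H:=(G_X\times G_Y)\cap\big((X\times Y)\times M\big),$$
and $H$ satisfies the hypothesis of Lemma \ref{fix} with $Z=X\times Y$, since $M$ is planar. The subset of $H$ where $\pi_0h\notin\dom(c)$ is $\Si^0_\xi$, so it is defined by a run $k$ in $U$. Apply Lemma \ref{fix} to a run with projections $k$ and $\pi_1h$. We get a continuous $\varphi:X\times Y\to M$ such that, writing $z(r):=h(r,\varphi(r))$,
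$$\bar a(\varphi(r))=1\Leftrightarrow\pi_0z(r)\notin\dom(c),\qquad\bar b(\varphi(r))=b(\pi_1z(r)).$$
If $\pi_0z(r)\notin\dom(c)$, then $(r,\varphi(r))\in A'_0$ and so $c'(z(r))=1$, against the definition of $c'$. So $\pi_0z$ is a run on $X\times Y$ with values in $\dom(c)$, and $\bar a\circ\varphi=0$. If $r\in A_\varepsilon$, then $(r,\varphi(r))\in A'_{\varepsilon+b(\pi_1z(r))}$, which gives $c(\pi_0z(r))=1+\varepsilon$. Thus (a) holds.

\medskip\noindent{\bf Case 2.} $\bT_{P'}\leq\tu'$.

\medskip
Let $T:=T^W$ and $T':=T^{W\otimes U'}$. On $\body{T'}$, the reduction has two components: a product $F$ of continuous maps into $X$ and $Y$, and a continuous map $\mu$ into $M$. The set
$$N:=\big\{(e,e')\in\body T\times\body{T'}\mid\big(\bar a(\mu(e'))=1\wedge e\in\bS^P_0\big)\vee\big(\bar a(\mu(e'))=0\wedge\bar b(\mu(e'))=1\big)\big\}$$
is $\Si^0_{\xi+1}$, so it is defined by a run $k$ in $U'$. Lemma \ref{hom} gives $u,v$ such that $e':=(u\times v)(e)$ satisfies $\pi_0\ell'(e')=\ell(e)$ and $\pi_1\ell'(e')=k(e,e')$.

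Let $e\in\bS^P_\varepsilon$. Then $(F(e'),\mu(e'))\in A'_i$, where $i:=c'(\ell'(e'))=\varepsilon+\one_N(e,e')$. If $\bar a(\mu(e'))=1$, then $i=1$ by the definition of $N$, and $i=0$ by that of $A'_i$. So $\bar a(\mu(e'))=0$. Hence $i=\varepsilon+\bar b(\mu(e'))$ and $F(e')\in A_\varepsilon$. Thus $F\circ(u\times v)$ witnesses (b).\end{pf}

Theorem \ref{noninj} follows, since every admissible class is of the form $\Ga_P$ by Section 3.

\section{Injective reductions}

\head{The weakly acyclic case}

The injectivity argument in the next lemma goes back to [K-S-T] and [L-Z]. We carry it out inside the test, which makes it independent of the class.

\begin{lem}\label{inj} Let $T=T^W$, $R$ be a weakly acyclic relation on a Polish space $X$, $f,g:2^\omega\to X$ be continuous, and $G\subseteq2^\omega$ be comeager. Assume that $(f\times g)[\body T_w]\subseteq R$ for each $w\in W$, and that the images of $\body T_w\cap G^2$ and $\body T_{w'}\cap G^2$ by $f\times g$ are disjoint whenever $w'$ is a child of $w$. Then there is a continuous $u:2^\omega\to2^\omega$ such that\smallskip

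(a) $u\times u$ sends $\body T$ into itself and preserves $\ell$,\smallskip

(b) $f\circ u$ and $g\circ u$ are injective, and are either equal or have disjoint ranges.\end{lem}

\begin{pf} We build maps $p_n:2^n\to2^{m_n}$ such that $p_n(s)\subsetneq p_{n+1}(s\varepsilon)$ and $p_n\times p_n$ sends $T_n$ into $T$, preserving labels. Their limit $u$ satisfies (a).

If $f\neq g$, choose $p_0(\emptyset)=r$ with $f[N_r]\cap g[N_r]=\emptyset$, and let $H_n$ be the bipartite graph $T_n$ on $V_n$. If $f=g$, put $p_0(\emptyset):=\emptyset$, and let $H_n$ be the graph on $2^n$ obtained from $T_n$ by identifying the two copies of $2^n$ and deleting the loops. In both cases $H_n$ is connected. For a vertex $a$ of $H_n$, put $x_a(\gamma):=f(p_n(a)\gamma)$ if $a$ is a left vertex, and $x_a(\gamma):=g(p_n(a)\gamma)$ if it is a right vertex. We ensure that the maps $x_a$ have pairwise disjoint ranges, which gives (b). This holds for $n=0$.

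Assume that $p_n$ is built, and let $\kappa$ witness the weak acyclicity of $R$. The finitely many maps $\gamma\mapsto\kappa(x_a(\gamma),x_{a'}(\gamma))$ are Borel. So, after padding $p_n$, they are all constant on a comeager set $G'$. We may also assume that $p_n(s)\gamma\in G$ for all $s\in2^n$ and $\gamma\in G'$. Further padding preserves this situation, with a new $G'$. By $(*)$, we may therefore assume that $(p_n(s_n),p_n(t_n))=e_k$ and $w_k=w_n$ for some $k$. Fix $\gamma$ with $0\gamma,1\gamma\in G'$, and put $x^\varepsilon_a:=x_a(\varepsilon\gamma)$.

\medskip\noindent{\bf Claim.} {\it $x^0_a\neq x^1_a$ for each vertex $a$ of $H_n$.}

\medskip
Let $b,b'$ be the vertices of $H_n$ given by the left and right ends of $e_n$. They may be equal if $f=g$. The pair $(x^0_b,x^1_{b'})$ is the image of a point of $\body T_{w_n}\cap G^2$, while $(x^\varepsilon_b,x^\varepsilon_{b'})$ is the image of a point of $\body T_{\lambda(e_n)}\cap G^2$. So these pairs differ, for each $\varepsilon$. This proves the claim for $b$ and $b'$.

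Suppose that $a$ is a counterexample at least distance $j\geq1$ from $\{b,b'\}$, and let $a=a_0,\dots,a_j$ be a shortest path to this set. Say $a_j=b$, the other case being symmetric. Consider
$$x^0_a=x^1_a,\ \ x^0_{a_1},\ \dots,\ x^0_{a_j},\ \ x^1_{b'},\ \ x^1_{a_j},\ \dots,\ x^1_{a_1},$$
where $x^1_{b'}$ is omitted if $b=b'$. These points are distinct, by the minimality of $j$ and the disjointness of the ranges. So they form an $s(R)$-cycle. The two neighbors of $x^0_a$ on it are $x^0_{a_1}$ and $x^1_{a_1}$, and $\kappa(x^0_a,x^0_{a_1})=\kappa(x^1_a,x^1_{a_1})$. This contradicts the choice of $\kappa$.\hfill$\diamond$

\medskip
Put $p_{n+1}(s\varepsilon):=p_n(s)\varepsilon(\gamma|i)$. This preserves labels, and by the claim and continuity the new ranges are pairwise disjoint if $i$ is large enough.\end{pf}

\begin{pf}[Proof of Theorem \ref{main} when $A\cup B$ is weakly acyclic] Let $P$ be an alternating pattern for $\Ga$, given by Theorem \ref{alt}, and put $\bS_\varepsilon:=\bS^P_\varepsilon$. By Theorem \ref{cont}, (a) and (b) are incompatible, and if (a) fails then there are witnesses $f,g$ for $\bT_P\leq(X,X,A,B)$. If $w'$ is a child of $w$, then $f\times g$ sends one of $\body T_w$, $\body T_{w'}$ into $A$ and the other into $B$. So Lemma \ref{inj} applies with $R=A\cup B$ and $G=2^\omega$, and $f\circ u$, $g\circ u$ witness (b).\end{pf}

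\head{The stable case}

Stability leaves room for extra moves that do not affect the final color. We spend them on separating points.

\medskip
\begin{pf}[Proof of Theorem \ref{main} when $\Ga$ is stable] We keep the same pattern $P=(W,c)$ and the same relations. Let $W':=W\otimes\{\star\}^{<\omega}$, so that a new letter $\star$ may be inserted anywhere. Define an alternating pattern $P'=(W',c')$ by letting $c'(z)$ be the parity of $|z|$ if $z$ is finite, and $c'(z):=c(\pi_0z)$ if $z$ is infinite and $\pi_0z\in\dom(c)$. If a run $h$ has its values in $\dom(c')$, then $\pi_0h$ has its values in $\dom(c)$. Moreover $c'\circ h$ is obtained from $c\circ\pi_0h$ by prescribing constant values on two $\Si^0_2$ sets. So $\Ga_{P'}\subseteq\Ga$.

Assume that (a) fails. Theorem \ref{cont} gives witnesses $f,g$ for $\bT_{P'}\leq(X,X,A,B)$. For $a\in V_n$, let $F_a$ be $f$ or $g$ according as $a$ is a left or a right vertex. We build configurations $p_n$ from $T=T^W$ to $T'=T^{W'}$, starting with the empty words, such that for $n\geq1$

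\smallskip
(i) the label of each $d\in T_n$ has length at least $n$, and its image by $\pi_0$ is $\lambda(d)$,

\smallskip
(ii) the sets $F_a[N_{p_n(a)}]$, for $a\in V_n$, are pairwise disjoint.

\smallskip\noindent
Given $p_n$, pull it back. Move the edge $(s_n0,t_n1)$ by appending the last letter of $w_n$ to its label. Then move each edge of $T_{n+1}$ by appending $\star$. This gives a configuration $p$ satisfying (i).

We now arrange (ii) for one pair $a\neq b$ in $V_{n+1}$ at a time. Let $d$ be the last edge of the path from $a$ to $b$ in $T_{n+1}$, $b'$ be its other end, and $w$ be its label. Make $p$ ready for $(d,w\star)$. Put $\varepsilon:=0$ if $b$ is the right end of $d$, and $\varepsilon:=1$ otherwise. In the bipartite graph $\body{T'}$, the point $p(b')\varepsilon0^\infty$ is joined to both $p(b)00^\infty$ and $p(b)10^\infty$. One of these two edges has label $w$ and the other has label $w\star$, so one is sent into $A$ and the other into $B$. Hence $F_b(p(b)00^\infty)\neq F_b(p(b)10^\infty)$, and there is $\delta\in2$ with
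$$F_b(p(b)\delta0^\infty)\neq F_a(p(a)\varepsilon0^\infty).$$
Append $\delta$ to the values of $p$ on the component of $b$ in $T_{n+1}\setminus\{d\}$, and $\varepsilon$ on the other component, which contains $a$ and $b'$. This is a padding or a move of $d$ to $w\star$, so (i) is preserved. Padding with enough zeros makes the sets attached to $a$ and $b$ disjoint. After all the pairs are treated, we have $p_{n+1}$.

Let $u,v$ be the limit maps. By (i), for $e\in\body T$ the sequence $\ell'((u\times v)(e))$ is infinite and its image by $\pi_0$ is $\ell(e)$. So $u\times v$ sends $\bS^P_\varepsilon$ into $\bS^{P'}_\varepsilon$. By (ii), $f\circ u$ and $g\circ v$ are injective with disjoint ranges.\end{pf}

\head{The self-dual Wadge classes}

\begin{lem}\label{sd} Let $P$ be a standard pattern for a self-dual Wadge class $\Ga$. Let $\tu=(X,X,A_0,A_1)$ be such that $A_0\cup A_1$ is contained in a potentially closed weakly acyclic relation $R$. If $\tu$ is $\Ga^0$-simple and $\Ga^1$-simple but not $\Ga$-simple, then $\bT_P\sqsubseteq\tu$.\end{lem}

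\begin{pf} Refining the topology of $X$, we may assume that $R$ is closed. Theorem \ref{cont} gives witnesses $f,g$ for $\bT_P\leq\tu$. By density, $f\times g$ sends $\body T$ into $R$.

The analytic set $D_\varepsilon:=\{\alpha\mid(f(\alpha),g(\alpha))\in A_\varepsilon\}$ is meager. Otherwise it is comeager in some $N_s$. Then, for each $i\in2$, $f\times g$ sends $\bS^{P^\varepsilon}_i\cap(N_s\cap D_\varepsilon)^2$ into $A_i$. As $\tu$ is $\Ga^\varepsilon$-simple, this contradicts Lemma \ref{nonsep} for $P^\varepsilon$ and the model $\body T\cap N_s^2$.

Let $G:=2^\omega\setminus(D_0\cup D_1)$. The image of $\body T_\emptyset\cap G^2$ misses $A_0\cup A_1$, while the image of $\body T_w$ is contained in $A_{c(w)}$ if $w\neq\emptyset$. The colors alternate above the children of the root. So Lemma \ref{inj} applies.\end{pf}

\begin{pf}[Proof of Theorem \ref{selfdual}] Take $\bT_P$ and the tests given by Theorem \ref{main} for $\Ga^0$ and $\Ga^1$. None of them is $\Ga$-simple. If (a) fails, apply Theorem \ref{main} or Lemma \ref{sd}.\end{pf}

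\section{Oriented graphs}

An {\bf oriented graph} is a relation $G$ with $G\cap G^{-1}=\emptyset$. The following extends [L-Z, Theorem 1.14].

\begin{cor} Let $\Ga$ be an admissible class which is not a self-dual Wadge class. There is a Borel oriented graph $\mathbb{G}_{\Ga}$ on $2^\omega$ with the following property. Let $G$ be an analytic oriented graph on a Polish space $X$, and assume that $G$ is weakly acyclic or that $\Ga$ is stable. Then exactly one of the following holds:\smallskip

(a) $G$ is separable from $G^{-1}$ by a $\pot(\Ga)$ set,\smallskip

(b) there is an injective continuous $h:2^\omega\to X$ with $(h\times h)[\mathbb{G}_{\Ga}]\subseteq G$.\end{cor}

\begin{pf} Put $\mathbb{G}_{\Ga}:=\{(0\alpha,1\beta)\mid(\alpha,\beta)\in\bS_0\}\cup\{(1\beta,0\alpha)\mid(\alpha,\beta)\in\bS_1\}$. If (b) holds, then $\alpha\mapsto h(0\alpha)$ and $\beta\mapsto h(1\beta)$ reduce $(\bS_0,\bS_1)$ to $(G,G^{-1})$, so (a) fails. If (a) fails, Theorem \ref{main} gives injections $f,g$. They are not equal, since $\bS_0\cup\bS_1$ contains the diagonal and $s(G)$ is irreflexive. So their ranges are disjoint, and we put $h(0\alpha):=f(\alpha)$, $h(1\beta):=g(\beta)$.\end{pf}

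\section{Negative results}

\head{Examples}

We build a second planar model of a tree $W\neq\{\emptyset\}$, out of graphs of continuous open maps which forget coordinates. The use of such maps to prevent injectivity comes from [L1] and [L2].

Partition $\omega$ into infinite sets $I_d$, $d\in\omega$, and put $J_d:=\bigcup_{d'<d}I_{d'}$. We fix injections $\theta_d:\omega\to\omega$ with $\theta_d(i)\geq i$, in one of two ways.

\smallskip
- {\bf First version.} $\theta_d$ is the identity on $J_d$ and sends $\omega\setminus J_d$ into $I_d$.

\smallskip
- {\bf Second version.} $\theta_0$ is as in the first version, and $\theta_d$ is the identity if $d\geq1$.

\smallskip
We define a tree of {\bf cells}. A cell is a triple $\sigma=(s,t,w)$ with $w\in W$ and $s,t\in2^m$ for some $m$, called its length. Let $d:=|w|$ and $B_\sigma:=N_s\times N_t$. Define a continuous open map $l_\sigma:N_s\to N_t$ by
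$$l_\sigma(x)(i):=x(\theta_d(i))\quad\mbox{for }i\geq m,$$
and let $E_\sigma$ be its graph. The root cell is $o:=(\emptyset,\emptyset,\emptyset)$.

If $w$ has no child, then $\sigma$ has no successor. Otherwise, choose points $x_k\in N_s$ and children $w^k$ of $w$, for $k\in\omega$, such that $\{x_k\mid w^k=w'\}$ is dense in $N_s$ for each child $w'$ of $w$. Choose integers $m\leq j_0<m_0\leq j_1<m_1\leq\cdots$ with $j_k,m_k-1\in I_d$ and $\theta_d(j_k)<m_k-1$. Starting from $(x_k|m_k,l_\sigma(x_k)|m_k)$, change the digit of index $j_k$ of the second word, and replace the last digits of the two words with $0$ and $1$ respectively. This pair and $w^k$ form the $k$th successor $\sigma_k$ of $\sigma$. By treating the cells in order type $\omega$, we also make all the intervals $[j_k,m_k)$, for all the cells, pairwise disjoint.

The equation $y(j_k)=x(\theta_d(j_k))$ fails on $B_{\sigma_k}$, and holds on $E_\sigma$ and on $B_{\sigma_{k'}}$ for $k'>k$. So the sets $E_\sigma,B_{\sigma_0},B_{\sigma_1},\dots$ are pairwise disjoint subsets of $B_\sigma$. Their union $C_\sigma$ is closed, since $B_{\sigma_k}$ is within $2^{-j_k}$ of $E_\sigma$. Put
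$$K:=(2^\omega\times2^\omega)\setminus\bigcup_\sigma(B_\sigma\setminus C_\sigma).$$
For $e\in K$, let $\ell_K(e)$ be the union of the nodes of the cells $\sigma$ with $e\in B_\sigma$. Then $K_w$ is the union of the $E_\sigma$'s whose node is $w$. By the choice of the $x_k$'s and the openness of the $l_\sigma$'s, $(K,\ell_K)$ is a planar model of $W$. For a pattern $P=(W,c)$, we put
$$\mathbb{K}_P:=\big(2^\omega,2^\omega,(c\circ\ell_K)^{-1}(0),(c\circ\ell_K)^{-1}(1)\big).$$
By Lemma \ref{nonsep}, $\mathbb{K}_P$ is not $\Ga_P$-simple.

\begin{lem}\label{K} (a) Assume that we are in the first version, or that $\sigma=o$. If $\tau$ is a successor of $\sigma$ and $(x,y),(x',y)\in K\cap B_\tau$, then $l_\sigma(x)=l_\sigma(x')$.\smallskip

(b) In the second version, the bipartite graph $K\setminus E_o$ is acyclic.\end{lem}

\begin{pf} (a) Let $d$ be the length of the node of $\sigma$. For $\tau$ and all the cells above it, the map $\theta$ in use is the identity on $J_{d+1}$, and the digits that we modify have their indices outside $J_{d+1}$. So each $(x,y)\in K\cap B_\tau$ satisfies $x(i)=y(i)$ for all $i\in J_{d+1}$ at least equal to the length of $\tau$. Hence $x$ and $x'$ agree on $J_{d+1}$, which contains the range of $\theta_d$.

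\medskip\noindent(b) Let $L_n$ be the set of pairs $(sv,tv)\in2^n\times2^n$ such that $(s,t,w)$ is a cell other than $o$, for some $w$. Distinct cells have distinct lengths. So $L_{n+1}$ consists of two copies of $L_n$ and at most one more edge, which joins the two copies. Thus each $L_n$ is acyclic.

Let $e\in K\setminus E_o$, and let $n$ be the length of some cell. Let $\sigma$ be the last cell of length at most $n$ with $e\in B_\sigma$. If $n$ is large, then $\sigma\neq o$. Either $e\in E_\sigma$, or $e\in B_{\sigma_k}$ with $m_k>n$, and then $j_k\geq n$ since the intervals are disjoint. In both cases $e|n$ is the restriction of a point of $E_\sigma$, so $e|n\in L_n$. A cycle in $K\setminus E_o$ would therefore give a cycle in some $L_n$.\end{pf}

\begin{lem}\label{obs} Let $T=T^W$, and let $f,g:2^\omega\to2^\omega$ be continuous injections such that $F:=f\times g$ sends $\body T$ into $K$. Let $w\in W$ have a child $w'$ which itself has a child, and let $\sigma$ be a cell as in Lemma \ref{K}.(a). If $F[\body T_{w'}]$ misses $E_\sigma$, then $F^{-1}(E_\sigma)\cap\body T_w$ has empty interior in $\body T_w$.\end{lem}

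\begin{pf} Otherwise there is $(s,t)\in T$ with label $w$ such that $g(t\gamma)=l_\sigma(f(s\gamma))$ for all $\gamma$. Extending $s$ and $t$ by a common word, we may assume that $F[N_s\times N_t]\subseteq B_\sigma$. By $(*)$, there is $(s',t')\in T$ extending $(s,t)$ with label $w'$. The point $F(s'0^\infty,t'0^\infty)$ is in $(K\cap B_\sigma)\setminus E_\sigma$, hence in $B_\tau$ for a successor $\tau$ of $\sigma$. Extending by zeros, we may assume that $F[N_{s'}\times N_{t'}]\subseteq B_\tau$.

By $(*)$ again, there is $v$ with $(s'v0,t'v1)\in T$. Put $\alpha_\varepsilon:=s'v\varepsilon0^\infty$ and $\beta:=t'v10^\infty$. Both $(\alpha_0,\beta)$ and $(\alpha_1,\beta)$ are in $\body T$, so $l_\sigma(f(\alpha_0))=l_\sigma(f(\alpha_1))$ by Lemma \ref{K}.(a). Writing $\alpha_\varepsilon=s\gamma_\varepsilon$, we get $g(t\gamma_0)=g(t\gamma_1)$ with $\gamma_0\neq\gamma_1$. This contradicts the injectivity of $g$.\end{pf}

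\head{The main result}

\begin{pf}[Proof of Theorem \ref{class}] The conditions are sufficient by Theorem \ref{main}. We show that they are necessary.

\medskip\noindent(1) Let $P=(W,c)$ be a standard pattern for a self-dual Wadge class $\Ga$, and suppose that $\tu$ is an injective test for the s-acyclic pairs. Then $\tu\sqsubseteq\bT_P^\oplus$. Pulling back $\body T$, we see that the two relations of $\tu^\oplus$ are contained in a closed s-acyclic relation. Also, $\tu^\oplus$ is $\Ga^0$-simple and $\Ga^1$-simple. It is not $\Ga$-simple, since $\tu\sqsubseteq\tu^\oplus$. By Lemma \ref{sd}, $\bT_P\sqsubseteq\tu$. Consequently $\bT_P\sqsubseteq\mathbf{u}$ for each tuple $\mathbf{u}$ which is not $\Ga$-simple and whose two sets form an acyclic bipartite graph.

Assume first that all the nodes of $W$ have length at most one, so that $\Ga=\De^0_1$. Take $\mathbf{u}:=\bT_{P_1}$, where $P_1$ has a root of color $0$ with one child, of color $1$. The class of $P_1$ is $\Si^0_1$, and $\bS^{P_1}_0$ is the diagonal. So the witnesses $f,g$ send $\bS^P_0$ into the diagonal. The closure of $\bS^P_0$ contains the diagonal, so $f=g$. As $\bS^P_0$ is nonempty and irreflexive, $f$ is not injective, which is absurd.

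Otherwise, take $\mathbf{u}:=\mathbb{K}_P$ in the second version, which is allowed by Lemma \ref{K}.(b). Let $F$ be the product of the witnesses. By density it sends $\body T$ into $K$, and it sends no point with a nonempty label into $E_o$. By Lemma \ref{obs}, some point of the diagonal is sent outside $E_o$. So there is $s$ such that the run $h:=\ell_K\circ F$ has its values in $\dom(c)$ on $M:=\body T\cap N_s^2$. As $\Ga$ is self-dual, there is a run $h'$ on $M$ with $c\circ h'=1+c\circ h$. Lemma \ref{fix} gives $e\in M$ with $\ell(e)=h'(e)$. Then $c(\ell(e))=1+c(\ell_K(F(e)))$, whereas $F$ preserves the colors.

\medskip\noindent(2) Let $\tu$ be an injective test for $\Ga$ and all pairs. By (1), $\Ga$ is not a self-dual Wadge class, so it has an alternating pattern $P=(W,c)$. If $W$ has an infinite branch, we may assume that every node has a child. Indeed, let $W'$ be the tree of nodes lying on infinite branches. There is a monotone length-preserving retraction of $W$ onto $W'$, and composing a run with it does not change the colors.

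We have $\tu\sqsubseteq\bT_P$, so the pair of relations of $\tu^\oplus$ is s-acyclic. As $\tu^\oplus$ is not $\Ga$-simple, Theorem \ref{main} gives $\bT_P\sqsubseteq\tu$. So $\bT_P$ is an injective test for all pairs.

\medskip\noindent$\bullet$ If all the nodes have length at most one, then $\Ga$ is $\Si^0_1$ or $\PI^0_1$, and it is known that there is no such test. We recall the argument, assuming by symmetry that $c(\emptyset)=0$. The proof of [L2, Theorem 10] gives a Borel graph $\mathcal{B}$ on $2^\omega$ with no countable Borel coloring, all of whose locally countable Borel subrelations have one (see [L-Z, Proposition 10.2]). An irreflexive relation has such a coloring exactly when the diagonal is separable from it by a potentially open set. So $\bT_P$ reduces injectively to the pair formed by the diagonal and $\mathcal{B}$. The two injections are equal, since $\bS^P_0$ is the diagonal. The image of $\bS^P_1$ is a locally countable Borel subset of $\mathcal{B}$. So $\bS^P_1$ has a countable Borel coloring and $\bT_P$ is $\Ga$-simple, which is absurd.

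\medskip\noindent$\bullet$ Otherwise, let $F$ be the product of witnesses for $\bT_P\sqsubseteq\mathbb{K}_P$, in the first version. It sends $\body T$ into $K$. Let $w$ have a child $w'$ which has a child, and let $\sigma$ be a cell. The color is constant on $E_\sigma$, so $E_\sigma$ cannot meet both $F[\body T_w]$ and $F[\body T_{w'}]$. By Lemma \ref{obs}, $F^{-1}(E_\sigma)$ is nowhere dense in the Polish space $\body T_w$. Hence the $G_\delta$ set
$$H:=\{e\in\body T\mid\ell_K(F(e))\mbox{ is infinite}\}$$
has a dense trace on $\body T_w$. Taking $w=\emptyset$, we see that $W$ has an infinite branch. So every node has a child, and $H$ has a dense trace on every $\body T_w$.

Now let $Q\in\Ga(Z)$ be defined by a run $h$. Lemma \ref{fix}, applied to $Z\times H$, gives a continuous $\varphi:Z\to H$ with $\ell\circ\varphi=h$. Then $h':=\ell_K\circ F\circ\varphi$ is a continuous map into $\body W$, and $c\circ h'=\one_Q$. By Lemma \ref{slow}, $Q\cup C$ and $Q\setminus C$ are in $\Ga$ for each $C\in\Si^0_2$. Thus $\Ga$ is stable.\end{pf}

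\head{Consequences}

\begin{pf}[Proof of Corollary \ref{question}] The class $D_\eta(\Si^0_2)$ and its dual are non self-dual Wadge classes. They contain $\emptyset$ and are closed under patching along countable $\De^0_2$ partitions. So their intersection $\La$ satisfies $S_1(\La,\{\emptyset\})=\La$. It is not a Wadge class, because a self-dual Wadge class $\Ga$ is strictly contained in $\Ga^0=S_1(\Ga,\{\emptyset\})$.

If $\eta$ is finite, none of the three classes is stable, since a nonempty stable class contains all the finite differences of $\Si^0_2$ sets. Let $\eta$ be infinite, so that $2+\eta=\eta$. Let $A$ be the difference of an increasing sequence $(O_\theta)_{\theta<\eta}$ of $\Si^0_2$ sets, and $F\in\Si^0_2$. Put $O'_{2+\theta}:=O_\theta\cup F$ and $O'_1:=F$. The two choices $O'_0:=\emptyset$ and $O'_0:=F$ give the differences $A\cup F$ and $A\setminus F$, in some order. So the three classes are stable. It remains to apply Theorem \ref{class}.\end{pf}

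The same argument shows that $\De^0_\xi$ has an injective test for all pairs when $\xi\geq3$. Theorem \ref{class} rules out a single test in the remaining cases, but not a larger basis.

\medskip\noindent{\bf Question.} If an admissible class has no injective test for all pairs, can the tuples which are not simple for it have a countable $\sqsubseteq$-basis?

\section{References}

\noindent[C-M-M1]\ \ R. Carroy, A. Medini and S. M\"uller, Every zero-dimensional homogeneous space is strongly homogeneous under determinacy, arXiv:1806.00332

\noindent[C-M-M2]\ \ R. Carroy, A. Medini and S. M\"uller, Constructing Wadge classes, arXiv:1907.07612

\noindent[D]\ \ J. Duparc, Wadge hierarchy and Veblen hierarchy, part I: Borel sets of finite rank, {\it J. Symbolic Logic} 66 (2001), 56-86

\noindent[K]\ \ A. S. Kechris, {\it Classical descriptive set theory}, Springer-Verlag, 1995

\noindent[K-S-T]\ \ A. S. Kechris, S. Solecki and S. Todor\v cevi\'c, Borel chromatic numbers, {\it Adv. Math.} 141 (1999), 1-44

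\noindent[Ki-M]\ \ T. Kihara and A. Montalb\'an, On the structure of the Wadge degrees of BQO-valued Borel functions, arXiv:1705.07802

\noindent[L1]\ \ D. Lecomte, Complexit\'e des bor\'eliens \`a coupes d\'enombrables, {\it Fund. Math.} 165 (2000), 139-174

\noindent[L2]\ \ D. Lecomte, On minimal non potentially closed subsets of the plane, {\it Topology Appl.} 154 (2007), 241-262

\noindent[L3]\ \ D. Lecomte, Potential Wadge classes, {\it Mem. Amer. Math. Soc.} 221, 1038 (2013); arXiv:1002.1455

\noindent[L4]\ \ D. Lecomte, Acyclicity and reduction, arXiv:1607.04010

\noindent[L-Z]\ \ D. Lecomte and R. Zamora, Injective tests of low complexity in the plane, arXiv:1507.05015

\noindent[Lo]\ \ A. Louveau, Ensembles analytiques et bor\'eliens dans les espaces produit, {\it Ast\'erisque} 78 (1980)

\noindent[Lo-SR]\ \ A. Louveau and J. Saint Raymond, The strength of Borel Wadge determinacy, {\it Cabal Seminar 81-85, Lecture Notes in Math.} 1333 (1988), 1-30

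\end{document}
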